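# A No-Lose Bound for Light $H^\pm$ Discovery Channels at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Two-Higgs Doublet Model (2HDM) Type-I with the heavy CP-even state at 125 GeV, numerical scans have found points at which $pp\to H^\pm h/A$ and $pp\to H^+H^-$ give large $W+4b$ and $2W+4b$ rates. We show analytically that these rates are unavoidable. Let $H^\pm$ have a mass of 100–200 GeV and lie at least 40 GeV above $h$. Then either the diphoton signal strength of the observed Higgs boson is below 0.95, or all of the following hold. First, $\tan\beta$ exceeds a closed-form bound, which ranges from about 6 to over 200, and $h$ cannot be fermiophobic. Second, the inclusive $W+4b$ cross section exceeds 42 fb for $M_{H^\pm}\le170$ GeV and 174 fb for $M_{H^\pm}\le113$ GeV. Third, above 161 GeV it exceeds the top-induced rate. Five of the eight existing Benchmark Points (BPs) fail the diphoton condition, and we construct replacements for them.

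## 1. Introduction

The 125 GeV Higgs boson found at the Large Hadron Collider (LHC) behaves as in the Standard Model (SM), but it may belong to a larger scalar sector. The 2HDM is the standard example. It has two CP-even states $h$ and $H$, a CP-odd state $A$ and a charged pair $H^\pm$, all of which can still be light in Type-I.

A light $H^\pm$ is usually sought in top quark processes. It is also produced with a neutral scalar through gauge couplings [1], and in Type-I it often decays to $W^\pm h/A$ [2]. Arhrib et al. [3,4] scanned the scenario $M_H=125$ GeV and found points where the resulting $W+4b$ and $2W+4b$ rates exceed the top-induced ones. Detector-level studies followed [5,6], as did related analyses of bosonic $H^\pm$ decays [7,8].

These works sample the parameter space. The significance maps of Ref. [5], for instance, use the point with the largest cross section in each mass cell. They do not say how small the signal can be, which is what a null search needs to know. At low $\tan\beta$, top production and $H^\pm\to\tau\nu$ take over. If $h$ is fermiophobic, $h\to b\bar b$ disappears altogether [9].

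Here we show that one observable, the 125 GeV diphoton rate, closes both gaps. Our starting point is due to Bernon et al. [10], who showed that in the alignment limit a non-decoupling $H^\pm$ loop lowers the $H\to\gamma\gamma$ amplitude by about 5%. We bound what it costs to undo this reduction away from alignment, and turn that cost into lower bounds on the signal. To our knowledge these bounds are new. No scan or simulation is used: every number is either an evaluation of a displayed formula or an input from the cited literature.

Section 2 sets out the model and Section 3 bounds its parameter space. Section 4 derives the guaranteed rates, Section 5 discusses the BPs and Section 6 concludes.

## 2. The 2HDM

We use the CP-conserving potential with a softly broken $Z_2$ symmetry, normalised as in Refs. [3,11]. We write
$$M=M_{H^\pm},\quad t=\tan\beta,\quad s=\sin(\beta-\alpha),\quad c=\cos(\beta-\alpha)>0,$$
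$$\kappa_1=c+st,\quad \kappa_2=c-\frac st,\quad \Delta=M_H^2-M_h^2,\quad D=M_H^2-\frac{m_{12}^2}{\sin\beta\cos\beta}.$$
Note that $\kappa_1^2+t^2\kappa_2^2=1+t^2$. The couplings of the neutral states are given in Table 1.

| | $VV$ | $f\bar f$ | $W^\pm H^\mp$ (squared) |
|---|---|---|---|
| $H$ | $c$ | $\kappa_2$ | $s^2$ |
| $h$ | $s$ | $\kappa_1/t$ | $c^2$ |
| $A$ | $0$ | $\pm1/t$ | $1$ |

*Table 1. Reduced couplings in Type-I.*

The standard relations between masses and quartic couplings [7,11] become
$$\lambda_1v^2=M_H^2+t^2(D-\Delta\kappa_2^2),\qquad \lambda_2v^2=M_H^2+\frac{D-\Delta\kappa_1^2}{t^2},$$
$$\lambda_3v^2=2M^2-M_H^2+D+\Delta\kappa_1\kappa_2. \tag{1}$$
The $HH^+H^-$ and $hH^+H^-$ couplings are $-G/v$ and $-G_h/v$, where
$$G=(2M^2-M_H^2)c+D(\kappa_1+\kappa_2),\qquad G_h=(2M^2-M_h^2)s+(D-\Delta)\Big(\frac{\kappa_1}{t}-t\kappa_2\Big). \tag{2}$$
The first of these is Eq. (62) of Ref. [10].

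The $W$ and top loop factors for $H\to\gamma\gamma$ are $a_W=8.324$ and $a_t=1.835$ [12]. Put $a=a_W-a_t=6.489$ and $q=a_t/a=0.283$. The amplitude relative to the SM is
$$\kappa_\gamma=c+\frac{qs}{t}-\eta G,\qquad \eta=\frac{A_0(\tau)}{2aM^2},\qquad \tau=\frac{M_H^2}{4M^2}, \tag{3}$$
$$A_0(\tau)=\frac{\arcsin^2\!\sqrt\tau-\tau}{\tau^2}=\frac13+\frac{8\tau}{45}+\frac{4\tau^2}{35}+\dots$$

As in the scans, we use tree-level couplings, narrow scalars and Leading Order (LO) production. We neglect light-fermion loops in diphoton amplitudes, the decays $h/A\to Z\gamma$ and loop-induced $H^\pm$ decays. All bounds refer to this order of approximation.

## 3. Parameter Space Bounds

With masses in GeV, we consider the region
$$100\le M\le200,\qquad 20\le M_h\le\min(120,\,M-40),\qquad 20\le M_A\le120,$$
$$t\ge2,\qquad -0.3\le s\le0,\qquad m_{12}^2\ \text{arbitrary}. \tag{4}$$
It contains all eight BPs of Ref. [3], and its coupling ranges contain those scanned there. Positive $s$ is treated at the end of this section.

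Vacuum stability requires $\lambda_{1,2}>0$ and $\lambda_3>-\sqrt{\lambda_1\lambda_2}$. Unitarity bounds the scattering eigenvalues by $8\pi$ [5], and the largest of them is at least $3\lambda_1$. Hence
$$0<\lambda_1v^2<U\equiv\frac{8\pi v^2}{3}=5.08\times10^5\ \text{GeV}^2,\qquad \Lambda\equiv U-M_H^2. \tag{5}$$

Our only further experimental condition is on the inclusive diphoton signal strength:
$$\mu_{\gamma\gamma}\ge0.95. \tag{6}$$
This is $2.5\sigma$ below the average $1.10\pm0.06$ [13], which is driven by the dedicated ATLAS and CMS measurements [14]. A recent CMS mass analysis of the same Run 2 data returned the lower value $0.95\pm0.09$ [15]. We therefore keep Eq. (6) as an explicit hypothesis.

Define
$$\nu=0.9727,\qquad \epsilon=1-\nu,\qquad N=2M^2+M_H^2-2M_h^2,$$
$$\delta=\eta N-\epsilon,\qquad k=1-\eta N-\frac{\eta\Lambda}{4\sqrt{0.91}}.$$

**Result 1.** *Every point satisfying Eqs. (4)–(6) obeys*
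$$x\equiv-st\ \ge\ \frac{\delta}{\eta\Delta},\qquad \tan\beta\ \ge\ t_0\equiv\frac{\sqrt{2k\delta}}{\eta\Delta}. \tag{7}$$

*Proof.* Put $u=-s$ and $Y=\kappa_1+\kappa_2=2c-x+x/t^2\le2$. By Eqs. (1) and (5),
$$D=\Delta\kappa_2^2+\frac{L}{t^2},\qquad -M_H^2<L<\Lambda,\qquad D\le M_H^2+\frac{U}{t^2}. \tag{8}$$

*(i) From the rate to the amplitude.* Write $\kappa_2=c(1+z)$, so that $0\le z<0.158$. Production of $H$ is at most $\kappa_2^2$ times its SM value. Its total width is at least $0.756\kappa_2^2+0.240c^2$ times the SM width [16], and exotic decays only increase it.

With $w=0.241$, convexity bounds this width factor from below by $0.996\,c^2[1+(1-w)z]^2$. Since $1+z\le(1+wz)[1+(1-w)z]$, we obtain
$$\nu\le\sqrt{0.996\,\mu_{\gamma\gamma}}\le(1+wz)\,|\kappa_\gamma|.$$
A negative $\kappa_\gamma$ would need $\eta G>1.8$. However, Eq. (8) gives $DY\le2M_H^2+U/2$, and $\eta<3.3\times10^{-6}\ \text{GeV}^{-2}$, so $\eta G<1.1$. Therefore $c-qcz-\eta G\ge\nu(1-wz)$. As $qc>w\nu$,
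$$c-\eta G\ge\nu. \tag{9}$$

*(ii) A lower bound on $G$.* We have $(1+t^2)(\kappa_2^2-1)=(\kappa_2-\kappa_1)Y$ and $\kappa_2\ge\kappa_1$. Thus $\kappa_2^2Y\ge Y\ge2c-x$ for either sign of $Y$, and
$$G\ge cN-\Delta x+\frac{LY}{t^2}. \tag{10}$$
If $Y\ge0$, the last term is at least $-2M_H^2/t^2$. If $Y<0$, it is at least $-\Lambda u^2(x-2c)/x^2\ge-\Lambda u^2/(8c)$.

*(iii) Small $x$ is impossible.* If $x\le3/4$, then $Y>0$. Using $t\ge2$ and $\eta N<0.12$, Eq. (10) gives
$$c-\eta G\le1-\frac{A_0}{a}\left[1-\frac{5M_h^2+M_H^2}{8M^2}\right].$$
For $M_h=M-40$ GeV the last fraction is convex in $1/M$, with values 0.420 and 0.428 at $M=100$ and 160 GeV. It is therefore at most 0.428 throughout the region (4). Since $A_0\ge1/3$, we get $c-\eta G<0.971$, contradicting Eq. (9).

*(iv) Conclusion.* For $x>3/4$ we have $2M_H^2/t^2<3.6M_H^2u^2<\Lambda u^2/8$. Hence $LY/t^2\ge-\Lambda u^2/(8c)$ for both signs of $Y$. Inserting Eq. (10) into Eq. (9), with $\sqrt{0.91}\le c\le1-u^2/2$, gives
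$$\eta\Delta\,ut\ \ge\ \delta+\tfrac12ku^2.$$
Here $k>0.45$, and $\delta>0$ by the estimate in (iii). The right side is at least $\delta$, and also at least $u\sqrt{2k\delta}$. ∎

Physically, the $H^\pm$ loop can be cancelled only if $|s|\tan\beta$ is large. A large $|s|$ weakens the $W$ loop, so it is $\tan\beta$ that must grow. Table 2 shows the size of the bound.

| $M$ | $10^6\eta$ | $M_h=20$ | 60 | 80 | 100 | 120 |
|---|---|---|---|---|---|---|
| 100 | 3.291 | 5.6 | 6.3 | – | – | – |
| 120 | 2.098 | 8.9 | 10.1 | 11.7 | – | – |
| 140 | 1.471 | 12.3 | 14.2 | 16.7 | 23.0 | – |
| 160 | 1.094 | 15.9 | 18.6 | 22.3 | 31.9 | 114 |
| 180 | 0.848 | 19.9 | 23.5 | 28.5 | 42.0 | 160 |
| 200 | 0.678 | 24.2 | 28.9 | 35.5 | 53.2 | 212 |

*Table 2. The lower bound $t_0$ on $\tan\beta$, rounded down. Masses are in GeV and $\eta$ is in GeV$^{-2}$.*

The bound is close to optimal. For $(M,M_h,M_A)=(167,91,102)$ GeV we have $t_0\simeq28.9$. At these masses, the stable and unitary point $s=-0.25$, $\lambda_1=8$, $t=34$ has $\mu_{\gamma\gamma}=0.954$.

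**The fermiophobic limit.** Let $n=\eta(2M^2-M_H^2)=(1-2\tau)A_0/a$. The first bound in Eq. (7) then reads
$$x\ge2+\frac{n-\epsilon}{\eta\Delta}.$$
The Taylor coefficients of $A_0$ are positive and decreasing, so $n$ rises with $M$ while $\eta$ falls. There are three cases.

- For $M<120$ GeV, $A_0>0.392$. This gives $(\epsilon-n)/\eta\le M_H^2-1.09M^2\le\Delta/2$, so $x\ge3/2$.
- For $M\ge120$ GeV, $n\ge0.0276>\epsilon$, so $x\ge2$.
- For $M_h>110$ GeV, we have $M>150$ GeV. Then $(n-\epsilon)/\eta>7700\ \text{GeV}^2$ and $\Delta<3525\ \text{GeV}^2$, so $x\ge4.18$.

In particular, $t\ge x/0.3\ge5$. The ratio of the Yukawa and gauge couplings of $h$ satisfies
$$\rho\equiv\frac{\kappa_1}{st}=1-\frac cx\ \ge\ \frac13,\quad\frac12,\quad0.76 \tag{11}$$
in the three cases. A fermiophobic $h$, which has $\rho=0$, is thus excluded.

For $M\ge120$ GeV, both $k$ and $\delta/(\eta\Delta)^2$ increase with $M$ and with $M_h$. The same is therefore true of $t_0$.

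**Positive $s$.** Let $0<s\le0.3$ and $t\ge3$. Now $\kappa_2<c$, and gauge couplings account for a smaller share of the inclusive production of $H$ than of its width. Hence $0.996\,\mu_{\gamma\gamma}\le\kappa_\gamma^2$. From $\kappa_2^2\ge0.729$ and $Y/t^2\le2c/9+8s/27$ we find
$$G\ge c\left(2M^2-\tfrac{11}{9}M_H^2+1.458\,\Delta\right)-\tfrac{8}{27}M_H^2s.$$
This gives $\kappa_\gamma\le0.966\,c+0.11\,s<\nu$. Positive $s$ can therefore satisfy Eq. (6) only by reversing the sign of the amplitude, which requires $G>9v^2$. We leave that strongly coupled corner aside.

## 4. Results

In what follows the $W$ may be off shell. The symbol $X$ stands for any extra particles from cascades such as $A\to Z^{(*)}h$. We denote by $\sigma_0(M,m)$ the Drell–Yan cross section for $H^\pm$ and a neutral scalar of mass $m$, at unit coupling and summed over both charges.

**Result 2.** *At every point of the region (4) that satisfies stability, unitarity and Eq. (6),*
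$$\sigma(pp\to H^\pm h/A\to W+4b+X)\ \ge\ 0.28\,\big[0.91\,\sigma_0(M,M_h)+\sigma_0(M,M_A)\big],$$
$$\sigma(pp\to H^+H^-\to2W+4b+X)\ \ge\ 0.24\,\sigma(pp\to H^+H^-). \tag{12}$$

*Proof.* *(i) The decay $h\to\gamma\gamma$ stays small.* Its amplitude is
$$\mathcal A=a_Ws-a_t\kappa_h-\frac{A_0G_h}{2M^2},\qquad \kappa_h=\frac{\kappa_1}{t}=\rho s.$$
The loop functions are now evaluated at $M_h$, where $a_W\ge7$, $16/9\le a_t\le1.84$ and $A_0\le0.361$. Put $y=x-c$ and $J=\kappa_2+y/t^2$. Equations (1) and (2) give
$$\frac{G_h}{\kappa_h}=\frac{2M^2-M_h^2}{\rho}+\frac Jy\left(\lambda_1v^2-M_h^2-\Delta y^2\right).$$
Since $t\ge5$, we have $J\le1.08$, $J\le1.07\kappa_2$ and $\lambda_2v^2\le1.71\times10^4\ \text{GeV}^2$. Stability then implies
$$\Delta y\kappa_2\le2M^2+\frac U{25}+\sqrt{\lambda_1\lambda_2}\,v^2\le2M^2+1.14\times10^5\ \text{GeV}^2\le6.7\,(2M^2).$$
Using $1/y=1/(\rho x)\le2/(3\rho)$, we obtain
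$$-7.2\le\frac{G_h}{2M^2\kappa_h}\le\frac{19.3}{\rho},\qquad\text{so}\qquad -a_t\le\frac{\mathcal A}{\kappa_h}\le\frac{a_W}{\rho}+1.$$
Thus $|\mathcal A|\le(a_W+1)|s|$. It follows that $\Gamma(h\to\gamma\gamma)$ is at most $2.5s^2$ times the SM width at the same mass.

*(ii) Neutral scalars give $b$ quarks.* Let $b_h$ be the $b\bar b$ fraction among the decays of $h$ to SM particles. In terms of the SM branching ratios $B_i$ at mass $M_h$,
$$b_h\ge\frac{B_{bb}}{1+B_{VV}(\rho^{-2}-1)+2.5\,B_{\gamma\gamma}\,\rho^{-2}}. \tag{13}$$
Table 3 evaluates this with Eq. (11) and the inputs of Ref. [16].

| $M_h$ (GeV) | $\rho\ge$ | $B_{bb}\ge$ | $B_{VV}\le$ | $B_{\gamma\gamma}\le$ | $b_h\ge$ |
|---|---|---|---|---|---|
| 20–80 | 1/3 | 0.81 | 0.0008 | 0.0010 | 0.78 |
| 80–110 | 1/2 | 0.74 | 0.053 | 0.0020 | 0.62 |
| 110–120 | 0.76 | 0.645 | 0.16 | 0.0023 | 0.57 |

*Table 3. Lower bounds on the $b\bar b$ fraction of $h$.*

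All widths of $A$ to SM particles scale as $1/t^2$, so the analogous fraction $b_A$ depends only on $M_A$. It is smallest at 120 GeV. There the $\tau\tau$, $c\bar c$ and $gg$ widths are about 0.11, 0.05 and 0.4 times the $b\bar b$ width [12], so we may take $b_A\ge0.62$. Consequently $b\equiv\min(b_h,b_A)$ is at least 0.62 for $M_h\le110$ GeV and at least 0.57 above.

*(iii) The charged scalar gives $Wb\bar b$.* For unit coupling and nine massless fermion channels, the width to $W^{(*)}$ and a scalar of mass $m$ is [17]
$$\Gamma_0(m)=\frac{3G_F^2M_W^4}{32\pi^3M^3}\int_0^{(M-m)^2}\!dQ^2\,\frac{\big\{[(M+m)^2-Q^2]\,[(M-m)^2-Q^2]\big\}^{3/2}}{(Q^2-M_W^2)^2+M_W^2\Gamma_W^2}.$$
It decreases with $m$. Since $(M+m)^2-Q^2\ge4Mm$, for $M-m\le80$ GeV we have
$$\Gamma_0(m)\ge0.999\,\frac{3G_F^2}{10\pi^3}\Big(\frac mM\Big)^{3/2}(M-m)^5. \tag{14}$$
The width to leptons and light quarks obeys $\Gamma_\ell\le(5\ \text{GeV}^2)\,M/(8\pi v^2t^2)$, because $m_\tau^2$ and the QCD-corrected quark terms sum to about $4.7\ \text{GeV}^2$. Applying Eq. (14) at the largest allowed $M_h$ gives
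$$\frac{\Gamma_\ell}{\Gamma_0(M_h)}\le\frac{6.1}{t^2}, \tag{15}$$
where 6.1 may be replaced by 5.4 if $M\le120$ GeV.

The mode $H^+\to t^{(*)}\bar b$ itself yields $Wb\bar b$ [18], so it is not a loss. We count $\Gamma_\ell$ and, conservatively, $H^\pm\to W^\pm H$ as losses. The remaining modes have total branching ratio
$$P\ge\frac{c^2\Gamma_0(M_h)}{c^2\Gamma_0(M_h)+s^2\Gamma_0(M_H)+\Gamma_\ell}.$$
The three cases of Section 3 give the following.

- For $M<120$ GeV, $WH$ is closed and $t\ge5$, so $P\ge0.91/(0.91+5.4/25)>0.80$.
- For $M\ge120$ GeV, $t\ge20/3$, so $P\ge0.91/(1+6.1/t^2)>0.80$.
- For $M_h>110$ GeV, $t\ge13.9$, so $P>0.88$.

*(iv) Assembly.* Let $p_h$ and $p_A$ be the probabilities that $h$ and $A$ yield $b\bar b+X$. Let $p$ be the probability that $H^\pm$ yields $Wb\bar b+X$.

If $M_A\le M$, the lighter neutral state decays only to SM particles. The heavier one either does the same or decays into the lighter one. Hence $p_h,p_A\ge b$ and $p\ge Pb$.

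If $M_A>M$, then $M_h<80$ GeV and $H^\pm$ cannot decay to $A$. In that case $p\ge0.80\times0.78>0.62$, so the extra mode $A\to W^*H^\pm$ preserves $p_A\ge0.62$.

The two rates are at least
$$p\,\big[c^2\sigma_0(M,M_h)\,p_h+\sigma_0(M,M_A)\,p_A\big]\qquad\text{and}\qquad p^2\,\sigma(H^+H^-).$$
Both $0.80\times0.62^2$ and $0.88\times0.57^2$ exceed 0.28. Both $(0.80\times0.62)^2$ and $(0.88\times0.57)^2$ exceed 0.24. ∎

**Absolute rates.** A few published cross sections suffice to cover all masses, because
$$\sigma_0(m_1,m_2)\ge\sigma_0(m_1',m_2')\quad\text{if}\quad m_1+m_2\le m_1'+m_2'\ \text{ and }\ m_1^2+m_2^2\le m_1'^2+m_2'^2. \tag{16}$$
To see this, note that current conservation leaves only the $P$ wave. Therefore
$$\sigma_0=\int dQ^2\,\omega(Q^2)\,(f_+f_-)^{3/2}\,\theta(f_+),\qquad f_\pm=1-\frac{(m_1\pm m_2)^2}{Q^2},$$
where $\omega\ge0$ does not depend on the scalar masses. The hypotheses give $f_-\ge f_+\ge f_+'$ and $f_++f_-\ge f_+'+f_-'$. Wherever $f_+'\ge0$, it follows that $f_+f_-\ge f_+'(f_++f_--f_+')\ge f_+'f_-'$, which proves Eq. (16).

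The function $\sigma_0$ is the same in the Inert Doublet Model, for which Table 3 of Ref. [19] lists LO values at 13 TeV. These are also lower bounds at 13.6 and 14 TeV. Combining them with Eqs. (12) and (16) gives Table 4.

| $M\le$ | Reference masses and $\sigma_0$ for $h$ | Reference masses and $\sigma_0$ for $A$ | $\sigma(W+4b+X)\ge$ |
|---|---|---|---|
| 113 | (114.6, 72.8): 487 | (145.7, 100.1): 180.7 | **174** |
| 140 | (145.7, 100.1): 180.7 | (154.8, 109.5): 140.0 | **85** |
| 170 | (174.4, 134.6): 78.6 | (174.4, 134.6): 78.6 | **42** |
| 200 | (176.0, 165.6): 54.5 | (176.0, 165.6): 54.5 | **29** |

*Table 4. Guaranteed cross sections in fb. Masses are in GeV.*

A weaker bound covers the spectra in which only $A$ lies 40 GeV below $H^\pm$. If $M_A\le\min(M_h,\,M-40\ \text{GeV})$, the widths to $Wh$ and $WH$ sum to at most $\Gamma_0(M_A)$. Equation (15), applied to $A$, then gives $p\ge b_A/(2+6.1/t^2)$. Hence $\sigma(W+4b+X)\ge0.10\,\sigma_0(M,M_A)$ for all $t\ge2$, without assuming Eq. (6).

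**Comparison with top processes.** Write $\sigma(pp\to t\bar bH^-+\text{c.c.})=\Sigma(M)/t^2$, which includes resonant $t\bar t$ production. We take $\Sigma$, a decreasing function of $M$, from the LO calculation at 14 TeV in Refs. [3,4].

BP3 and BP5 of Ref. [3] have top-induced $2W+4b$ rates of 7.33 and 7.76 fb, at $t=54.79$ and 32.44. At both points the bosonic branching ratio exceeds 0.97, since the fermionic width is below $20\ \text{MeV}/t^2$ [17] while Eq. (14) gives more than 0.8 MeV. Both neutral scalars there have $b\bar b$ branching ratios above 0.70. The decay factor included in these rates therefore exceeds $2/3$, so
$$\Sigma(161.02\ \text{GeV})\le33.1\ \text{pb},\qquad \Sigma(167.02\ \text{GeV})\le12.3\ \text{pb}. \tag{17}$$

**Result 3.** *Under the hypotheses of Result 2 and with these inputs, the $W+4b+X$ rate from $H^\pm h/A$ exceeds the top-induced $2W+4b+X$ rate at every point with $M\ge161.02$ GeV.*

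*Proof.* The probability $p$ cancels in the ratio $R$ of the two rates, so
$$R\ \ge\ \frac{t_0^2\,S}{\Sigma(M)},\qquad S=b\,\big[0.91\,\sigma_0(M,M_h)+\sigma_0(M,M_A)\big].$$
In each mass bin we evaluate $t_0$ and $\Sigma$ at the lowest masses and $S$ at the highest. Table 5 gives the outcome for $M\le170$ GeV, with $\sigma_0(M,M_A)\ge78.6$ fb. For $170<M\le200$ GeV we have $S\ge59$ fb and $t_0\ge17.3$, so $R>1.4$. ∎

| $M_h$ | Reference for $h$ [19] | $S\ge$ | $M\ge161.02$: $t_0$, $R\ge$ | $M\ge167.02$: $t_0$, $R\ge$ |
|---|---|---|---|---|
| 20–60 | (173.0, 58.3): 196.7 | 159 | 16.1, **1.2** | 17.3, **3.8** |
| 60–80 | (174.4, 76.6): 155.3 | 136 | 18.8, **1.4** | 20.3, **4.5** |
| 80–110 | (181.3, 99.7): 107.0 | 109 | 22.6, **1.6** | 24.4, **5.2** |
| 110–120 | (174.4, 134.6): 78.6 | 85 | 46.7, **5.5** | 51.3, **18** |

*Table 5. Minimum ratio of di-Higgs to top-induced rates for $M\le170$ GeV. Masses are in GeV and cross sections in fb.*

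## 5. Benchmark Points

The upper part of Table 6 lists $\mu_{\gamma\gamma}$ for the BPs of Ref. [3]. It follows from Eqs. (2) and (3), with 11% of SM production attributed to gauge couplings. BP1–BP3 satisfy Eq. (6), so our hypotheses hold at points that passed all the constraints applied in that work. BP4–BP8 do not satisfy it.

Result 1 indicates the remedy, which is to raise $\tan\beta$. We keep the masses and $s$, set $t=100$ and $\lambda_1=4$, and solve Eq. (1) for $m_{12}^2$.

| | BP1 | BP2 | BP3 | BP4 | BP5 | BP6 | BP7 | BP8 |
|---|---|---|---|---|---|---|---|---|
| $M_h$ | 91.00 | 96.84 | 103.34 | 99.61 | 95.57 | 94 | 94 | 94 |
| $M_A$ | 102.04 | 112.35 | 93.80 | 88.98 | 94.41 | 105 | 105 | 105 |
| $M$ | 167.02 | 166.34 | 161.02 | 169.46 | 167.02 | 176 | 186 | 196 |
| $s$ | −0.18 | −0.11 | −0.19 | −0.06 | −0.09 | −0.09 | −0.09 | −0.09 |
| Original $\mu_{\gamma\gamma}$ | 0.97 | 0.96 | 0.97 | 0.92 | 0.93 | 0.92 | 0.92 | 0.91 |
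| New $m_{12}^2$ | – | – | – | 99.122 | 91.510 | 88.552 | 88.552 | 88.552 |
| New $\lambda_3$ | – | – | – | 0.31 | −0.09 | −0.02 | 0.10 | 0.23 |
| New $\mu_{\gamma\gamma}$ | – | – | – | 0.96 | 1.00 | 0.99 | 0.98 | 0.97 |

*Table 6. The BPs of Ref. [3] and their replacements at $\tan\beta=100$. Masses are in GeV and $m_{12}^2$ is in GeV$^2$.*

The new points have $\lambda_2\simeq0.257$ and $\lambda_3+\lambda_4-|\lambda_5|\ge-0.75>-\sqrt{\lambda_1\lambda_2}$, so their potentials are bounded from below. Their largest unitarity eigenvalue is about 12. The oblique parameters and gauge couplings are unchanged, and the Yukawa couplings of $A$ and $H^\pm$ are smaller than before. That of $h$ stays below $|s|\le0.09$ in magnitude. We have not tested these points against a current database of direct searches.

Our bounds also make the detector-level results of Ref. [5] independent of the couplings. Three of its spectra lie in the region (4):
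$$(M_h,M_A,M)=(64.39,\,107.74,\,107.61),\quad(65.20,\,104.30,\,106.02),\quad(68.65,\,114.53,\,115.66)\ \text{GeV}.$$
For all three, $t_0>7.7$ and $H^\pm\to W^*A$ is closed or negligible. The $t^*b$ mode adds at most about a tenth to $\Gamma_\ell$, which we cover by using 6.1 rather than 5.4 in Eq. (15). By the estimates behind Eq. (13), $b_h$ is within a factor 1.03 of its maximum.

The exclusive rate for $pp\to H^\pm h\to W^*hh\to W^*+4b$ is therefore at least
$$0.91\times\frac{0.91}{0.91+6.1/7.7^2}\times\frac{1}{1.03^2}>0.77$$
times its largest possible value at those masses. Its kinematics depend only on the masses.

Ref. [5] reports significances of 9.08, 9.43 and 7.74 at 14 TeV with 300 fb$^{-1}$, for four $b$-tags and loose acceptance cuts. The usual significance estimators fall no faster than linearly with the signal yield. Within that simulation, every choice of couplings satisfying our hypotheses thus gives at least 6.9, 7.2 and 5.9 standard deviations, respectively.

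## 6. Conclusions

Di-Higgs production was known to be a possible discovery mode for a light $H^\pm$ in the 2HDM Type-I. We have shown that, throughout the region (4), its signal cannot be tuned away unless $\mu_{\gamma\gamma}$ falls below 0.95. The diphoton rate bounds $\tan\beta$ from below and removes the fermiophobic limit. This guarantees the $W+4b$ rates of Table 4 and, above 161 GeV, their dominance over top processes.

The bounds hold at LO and depend on Eq. (6), which more precise diphoton data will test. They do not cover $M_{H^\pm}<100$ GeV, or spectra in which neither neutral scalar lies 40 GeV below $H^\pm$. Within their range, a $W+4b$ search that reaches the rates of Table 4 would exclude the corresponding masses for all couplings at once. Future scans should also extend well beyond $\tan\beta=60$, since for $M_h$ near 120 GeV every point satisfying Eq. (6) lies above that value.

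## References

1. S. Kanemura, C.-P. Yuan, hep-ph/0112165.
2. A. G. Akeroyd, hep-ph/9806337; H. Bahl, T. Stefaniak, J. Wittbrodt, arXiv:2103.07484.
3. A. Arhrib, R. Benbrik, M. Krab, B. Manaut, S. Moretti, Y. Wang, Q.-S. Yan, arXiv:2110.04823.
4. A. Arhrib et al., JHEP 10 (2021) 073, arXiv:2106.13656.
5. Z. Li et al., arXiv:2305.05788.
6. P. Sanyal, D. Wang, arXiv:2305.00659.
7. K. Cheung, A. Jueid, J. Kim, S. Lee, C.-T. Lu, J. Song, arXiv:2201.06890.
8. A. Arhrib, M. Krab, T. Mondal, P. Sanyal, arXiv:2610.36780.
9. A. Arhrib, R. Benbrik, R. Enberg, W. Klemm, S. Moretti, S. Munir, arXiv:1706.01964.
10. J. Bernon, J. F. Gunion, H. E. Haber, Y. Jiang, S. Kraml, arXiv:1511.03682.
11. G. C. Branco et al., arXiv:1106.0034.
12. A. Djouadi, hep-ph/0503172 and hep-ph/0503173.
13. S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.
14. ATLAS Collaboration, arXiv:2207.00348; CMS Collaboration, arXiv:2103.06956.
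15. CMS Collaboration, arXiv:2607.28396.
16. LHC Higgs Cross Section Working Group, arXiv:1307.1347 and arXiv:1610.07922.
17. A. Djouadi, J. Kalinowski, P. M. Zerwas, hep-ph/9511342.
18. E. Ma, D. P. Roy, J. Wudka, hep-ph/9710447.
19. J. Kalinowski, T. Robens, D. Sokołowska, A. F. Żarnecki, arXiv:2012.14818.
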